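\documentclass[onecolumn,amsmath,amssymb,prd,aps]{revtex4}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bG}{\mathbf G}

\begin{document}

\title{Optimal Limit on Resonant Detection of Relic Massive Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much a mechanical resonator can gain from correlations in the relic neutrino background, which have been proposed as the source of a resonance near 140\,MHz. For free-streaming nonrelativistic neutrinos, at leading order in the weak potential, we prove a bound on the force noise that holds for every many-body state and every detector shape. The signal, averaged over the position of the detector, grows at most linearly with integration time and with detector mass, so there is no spectral line. We construct a correlated state with exactly the relic momentum distribution that attains the bound up to a constant factor. For the standard background we also bound the sharpness of any peak in the spectrum. At a neutrino mass of 0.1\,eV, a one tonne resonator at 140\,MHz receives at most $1.1\times10^{-18}$ quanta per year from each species, whatever the correlations.
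\end{abstract}

\maketitle

\section{Introduction}

The cosmic neutrino background (CNB) has never been observed in the laboratory. Its mean force on a test body is very small. The force of first order in the Fermi constant $G_F$ cancels in a uniform background~\cite{CM,LLS}, and the second order drag lies far below present sensitivity~\cite{Duda,Domcke,Shergold,Bauer}. This makes it natural to ask whether the fluctuations of the force are easier to observe.

Birrell and Rafelski~\cite{BR} proposed that they are. Relic neutrinos have wavelengths comparable to their separation, so the exclusion principle correlates their positions. Modeling these correlations by a rigid cubic lattice of density $n$ that passes the detector at speed $v$, they predicted a peak in the noise at
\begin{equation}\label{fshot}
f_{\rm shot}=n^{1/3}v\simeq140\,{\rm MHz}.
\end{equation}
A sharp line would feed a weakly damped resonator an energy quadratic in the integration time. They left open the strength and width of the peak, since these appeared to require a model of how the correlations form.

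Later work does not settle this question. The coherent scattering rates of Refs.~\cite{Shergold,Bauer,ADG} are computed from the one-particle distribution of the neutrinos. Bogorad and Harnik~\cite{BH} limit coherent enhancement in terms of entanglement within the detector. Closest in subject is Bustamante~\cite{Bustamante}, who shows that Pauli antibunching, including that of the CNB, is unobservable when neutrinos are emitted independently and detected one at a time. On the mathematical side, dispersive estimates for many fermions~\cite{FLLS,CHP} control the mean density, whereas noise depends on two-body correlations. The relaxation theorem of Lanford and Robinson~\cite{LR} assumes that correlations decay with distance and concerns the limit of infinite time.

In this paper we show that no model of the correlations is needed. Our main result, \req{main}, bounds the force noise for every state of the neutrinos and every integration time, using only the density and one moment of the momentum distribution. We also show that its dependence on time and on detector mass is optimal. To our knowledge no such bound has been given before. The outcome is negative for the proposal of Ref.~\cite{BR}: the exclusion principle forbids a line.

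In section~\ref{sec:setup} we define the background and the detector. Section~\ref{sec:gas} treats the standard CNB, with its Pauli correlations included exactly. We prove the general bound in section~\ref{sec:bound}. In section~\ref{sec:detect} we apply it to a resonator and establish its optimality.

\section{The Free-Streaming Background and the Detector}\label{sec:setup}

We set $\hbar=c=k_B=1$ and consider one species, meaning one mass and spin state of the neutrino or antineutrino. As in Ref.~\cite{BR}, its mass $m$ is much larger than $T_\nu=1.68\times10^{-4}$\,eV, so we use $E_{\bp}=p^2/2m$. A detector moving with velocity $\bv$ through the standard CNB sees the occupation numbers
\begin{equation}\label{FD}
f(\bp)=f_0(|\bp+m\bv|),\qquad f_0(k)=\frac{1}{\Upsilon^{-1}e^{k/T_\nu}+1},\qquad 0<\Upsilon\le1 .
\end{equation}
We write $\beta=mv/T_\nu$. Numerical coefficients that depend on $f_0$ are quoted for $\Upsilon=1$, where $n=3\zeta(3)T_\nu^3/4\pi^2=56\,{\rm cm}^{-3}$. Our reference values are
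\begin{equation}\label{ref}
m=0.1\,{\rm eV},\qquad v=369\,{\rm km/s},\qquad \omega_0=2\pi\times140\,{\rm MHz},
\end{equation}
for which $\beta=0.733$ and $2m\omega_0=4.10\,T_\nu^2$.

A slow Dirac neutrino in mass state $i$ feels the potential $V=\pm(G_F/\sqrt2)(|U_{ei}|^2n_e-n_n/2)$, where $n_e$ and $n_n$ are the electron and neutron densities (see e.g.\ Refs.~\cite{LLS,GM}). In any material of mass density $\rho_m$,
\begin{equation}
|V|\le\kappa\rho_m,\qquad \kappa=\frac{G_F}{\sqrt2\,m_u}=8.85\times10^{-33}\,{\rm eV}^{-3},
\end{equation}
with $m_u$ the atomic mass unit.

A mechanical mode displaces the matter at $\by$ by $X\bu(\by)$ and has effective mass $M=\int\rho_m|\bu|^2d^3y$. To first order in $X$ it changes the potential by $-Xg$, where $g=\nabla\cdot(V\bu)$. If the detector is placed at $\bx$, the force on the mode is therefore
\begin{equation}
F_{\bx}(t)=\int d^3y\;g(\by-\bx)\,\rho(\by,t),
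\end{equation}
where $\rho$ is the neutrino density operator. With $\hat g(\bq)=\int g\,e^{-i\bq\cdot\by}d^3y$ we have
\begin{equation}\label{Lambda}
|\hat g(\bq)|\le\Lambda q,\qquad \Lambda\equiv\int|V||\bu|\,d^3y,\qquad \Lambda^2\le\kappa^2M_dM .
\end{equation}
Here $M_d$ is the total detector mass, and the last step is the Cauchy--Schwarz inequality. This holds for any shape, including gratings and arrays.

The output of a linear measurement is a weighted time integral of the force. We define
\begin{equation}\label{signal}
A_{\bx}=\int dt\,w(t)F_{\bx}(t),\qquad
\mathcal S[w]=\frac1\Omega\int d^3x\,\langle A_{\bx}^\dagger A_{\bx}\rangle .
\end{equation}
The state contains $N=n\Omega$ neutrinos on average, with $\Omega$ an arbitrarily large volume, and $\bx$ runs over all space. Thus $\mathcal S$ is an upper bound on the mean signal of a detector placed at random in a region of volume $\Omega$. For a statistically homogeneous background, $\mathcal S$ becomes the signal at any fixed position as $\Omega\to\infty$. The average expresses the assumption that the neutrinos have not been aimed at the detector.

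We take $w$ integrable, with $w$ and $\dot w$ square integrable, and set
\begin{equation}
\tilde w(\nu)=\int dt\,w(t)e^{i\nu t},\qquad \omega_w^2=\frac{\int|\dot w|^2dt}{\int|w|^2dt}.
\end{equation}
A search at frequency $\omega_0$ lasting a time $\tau$ is described by
\begin{equation}\label{gate}
w_\tau(t)=e^{i\omega_0t}\cos(\pi t/\tau)\quad\text{for }|t|\le\tau/2,
\end{equation}
and $w_\tau=0$ otherwise. It has $\int|w_\tau|^2dt=\tau/2$ and $\omega_w^2=\omega_0^2+\pi^2/\tau^2$. A line at $\omega_0$ would give $\mathcal S[w_\tau]\propto\tau^2$.

Our physical approximations are the following. We work at leading order in $V$; the phase $mVL/T_\nu$ acquired over $L=1$\,m of dense matter is of order $10^{-3}$. During the time sampled by $w$, the neutrinos stream freely and the detector moves uniformly. Before that time, gravity or any other interaction may have produced arbitrary correlations.

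\section{Characterizing the Noise Spectrum in a Moving Frame}\label{sec:gas}

In the standard CNB each momentum mode is occupied independently, with probability $f$. This state contains the exchange correlations invoked in Ref.~\cite{BR}. Its force spectrum $S_F(\omega)=\int dt\,e^{-i\omega t}\langle F(t)F(0)\rangle$ follows from Wick's theorem and has the usual form of a dynamic structure factor~\cite{VanHove},
\begin{align}
S_F(\omega)&=\int\!\frac{d^3q}{(2\pi)^3}|\hat g(\bq)|^2S(\bq,\omega),\\
S(\bq,\omega)&=\int\!\frac{d^3p}{(2\pi)^3}f(\bp)[1-f(\bp-\bq)]\,2\pi\delta(E_{\bp}-E_{\bp-\bq}-\omega).
\end{align}
We consider $\omega>0$, the part of the spectrum that excites a cold detector. The delta function fixes the component of $\mathbf k=\bp+m\bv$ along $\bq$, and we obtain
\begin{equation}\label{Sq}
S(\bq,\omega)=\frac{m}{2\pi q}\int_0^\infty\! k_\perp dk_\perp\,f_0(k_+)[1-f_0(k_-)],\qquad
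k_\pm^2=k_\perp^2+\Big(y\pm\frac q2\Big)^2,\qquad y=\frac{m(\omega+\bq\cdot\bv)}{q}.
\end{equation}
The only effect of the correlations is the factor $1-f_0$, which lies between $1/2$ and $1$. They lower the noise at every frequency.

The shape of the detector can produce a peak, but not a narrow one. We claim that for every $g$
\begin{equation}\label{mono}
\omega^{-\beta}S_F(\omega)\ \text{ is non-increasing for }\omega>0 .
\end{equation}
To prove this, put $f_\pm=f_0(k_\pm)$ and $c_\pm=(y\pm q/2)/k_\pm$, so that $-1\le c_-\le c_+\le1$. Then
\begin{equation}
\omega\frac{\partial}{\partial\omega}\ln\big[f_+(1-f_-)\big]=\frac{m\omega}{qT_\nu}\big[f_-c_--(1-f_+)c_+\big].
\end{equation}
If $c_+\ge0$, the bracket on the right is not positive, because $f_-\le1/2\le1-f_+$. If $c_+<0$, the bracket is at most one. In that case $y<0$, which requires $\omega/q<v$. The derivative is therefore at most $\beta$ in both cases, and integration with positive weights gives \req{mono}.

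For a detector at rest in the CNB the spectrum thus has no peak at positive frequency. For a moving detector, $S_F(\omega)\ge(\omega/\omega_0)^\beta S_F(\omega_0)$ when $\omega<\omega_0$. A peak at $\omega_0$ then has full width at half maximum
\begin{equation}\label{width}
\Delta\omega\ge\big(1-2^{-1/\beta}\big)\,\omega_0 .
\end{equation}
At 140\,MHz the width is at least 85\,MHz for $m=0.1$\,eV. It is at least 26\,MHz at the laboratory limit $m=0.45$\,eV~\cite{KATRIN}.

We can also bound the rate $\Gamma=S_F(\omega_0)/2M\omega_0$ at which the mode is excited. In \req{Sq} we have $k_+\ge y+q/2\ge q/2-mv$. Dropping $1-f_0$ and integrating over $k_+$ gives
\begin{equation}
q^2S(\bq,\omega)\le\frac m\pi\int_0^\infty(k+mv)\,kf_0(k)\,dk\le2\pi mn\,(1+0.46\beta).
\end{equation}
Plancherel's theorem gives $(2\pi)^{-3}\int d^3q\,|\hat g|^2/q^2\le\int V^2|\bu|^2d^3y\le\kappa^2\rho_m^{\max}M$. Hence
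\begin{equation}\label{gasrate}
\Gamma_{\rm gas}\le\frac{\pi\kappa^2\rho_m^{\max}\,mn}{\omega_0}\,(1+0.46\beta),
\end{equation}
which does not increase with the size of the detector.

\section{Neutrinos with Arbitrary Quantum Correlations}\label{sec:bound}

Suppose first that the neutrinos do form a lattice at some instant, with momentum distribution $f$. For a reciprocal vector $\bG$, the Fourier component of the mean density evolves as
\begin{equation}
\rho_{\bG}(t)=\int\!\frac{d^3p}{(2\pi)^3}\,C(\bp)\,e^{-i\bG\cdot\bp\,t/m},\qquad
C(\bp)=\langle a^\dagger_{\bp-\bG/2}\,a_{\bp+\bG/2}\rangle ,
\end{equation}
and $|C(\bp)|^2\le f(\bp-\bG/2)f(\bp+\bG/2)$. Let $\phi(s)$ be the normalized distribution of the momentum component along $\bG$. Its maximum is $T_\nu^2/48n<0.23/T_\nu$. Plancherel's theorem in $t$, used as in velocity averaging~\cite{GLPS}, and the Cauchy--Schwarz inequality in the transverse momentum give
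\begin{equation}
t_{\bG}\equiv\int dt\,\frac{|\rho_{\bG}(t)|^2}{n^2}\le\frac{2\pi m}{G}\int ds\,\phi(s-G/2)\,\phi(s+G/2)\le\frac{2\pi m}{G}\,\frac{0.23}{T_\nu}.
\end{equation}
A rigid lattice has $|\rho_{\bG}|=n$ at all times. Here, for $G=2\pi n^{1/3}$, the equivalent number of full-strength cycles is $f_{\rm shot}t_{\bG}\le0.23\beta$. This is below one for every allowed mass.

This argument concerns only the mean density of a periodic state. It leaves open whether a liquid, a paired state or some other entangled state could sustain a line in the fluctuations. We now exclude all of these.

{\bf Main result:} {\it Consider any state, pure or mixed, of freely moving identical fermions of mass $m$. Let $P=\langle p^6\rangle^{1/6}$ be finite, the average being per particle in the detector frame. Then for every detector obeying \req{Lambda} and every filter $w$,}
\begin{equation}\label{main}
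\mathcal S[w]\le\int\frac{d\nu}{2\pi}|\tilde w(\nu)|^2S_*(|\nu|)\le S_*(\omega_w)\int|w|^2dt,\qquad
S_*(\omega)\equiv11\,mn\Lambda^2\,(P^2+2m\omega)^{3/2}.
\end{equation}

For comparison, \req{Sq} without the Pauli factor gives $S_F=(2/3\pi)\,mn\Lambda^2\langle p^3\rangle$ for a small uniform body at $v=0$ and $\omega\to0$. Up to a constant, $S_*$ is therefore the shot noise the detector would feel if all its matter scattered in phase.

The proof has three steps. The first bounds the interaction of one fermion with all the others. The second reduces $\mathcal S$ to three one-particle integrals, and the third evaluates them.

\subsection{One fermion interacting with all the others}

Let $W$ be a two-particle operator with matrix elements $W_{ijkl}=\langle ij|W|kl\rangle$ in an orthonormal basis. Its four indices can be divided into two nonempty groups in seven ways, and each division displays $W$ as a matrix. Let $\|W\|_*$ be the largest of the seven operator norms. We show that every normalized antisymmetric $N$-particle state $\Psi$ satisfies
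\begin{equation}\label{lemma}
\Big\|\sum_{s=2}^NW_{1s}\Psi\Big\|\le c\,\|W\|_*,\qquad c=\frac{5+\sqrt{33}}2 ,
\end{equation}
where $W_{1s}$ acts on particles $1$ and $s$.

The method is to pass to the anticommutator of operators cubic in the fields. It goes back to Bell~\cite{Bell}, and \req{anti} below is an identity of Christiansen~\cite{Christiansen} in normal ordered form. He used it to obtain a bound by the Hilbert--Schmidt norm of $W$, which is infinite for the momentum conserving operator we need. Closely related estimates, which involve the number of modes, appear in Refs.~\cite{HO,Parekh}. We give the full argument.

We first need a contraction rule, a special case of the merging estimate of Ref.~\cite{DNY}. If $Z$ is obtained by contracting two indices of a four-index array $U$ with two indices of $W$, then
\begin{equation}\label{merge}
\|Z\|_*\le\|U\|_*\|W\|_* .
\end{equation}
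To see this, divide the indices of $Z$ into inputs and outputs. Both groups are nonempty and both arrays have free indices, so we can order the arrays such that the first has an input and the second has an output. The first maps its inputs to its outputs and the contracted pair. The second maps its inputs and the contracted pair to its outputs. The matrix $Z$ is the product of these two maps, each tensored with an identity, which proves \req{merge}.

Now take $D<\infty$ modes, with annihilation operators $a_i$. Let $c_D$ be the smallest constant for which \req{lemma} holds for all $W$, $N$ and $\Psi$. It is finite because $N\le D$. Define
\begin{equation}
Q_{ij}=\sum_{kl}W_{ijkl}\,a_la_k,\qquad C_i=\sum_ja_j^\dagger Q_{ij},\qquad H[W]=\sum_ia_i^\dagger C_i .
\end{equation}
Since $\sum_i\|C_i\Psi\|^2=N\|\sum_sW_{1s}\Psi\|^2$ and $\sum_i\|a_i\Psi\|^2=N$, the Cauchy--Schwarz inequality gives, for every $W$,
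\begin{equation}\label{HW}
|\langle\Psi,H[W]\Psi\rangle|\le c_DN\|W\|_* .
\end{equation}

Antisymmetrizing $W$ in $k,l$ leaves $C_i$ unchanged and does not increase $\|W\|_*$, so we assume this has been done. The anticommutation relations give
\begin{align}
\{C_i^\dagger,C_i\}&=\sum_jQ_{ij}^\dagger Q_{ij}+\sum_{jj'}a_{j'}^\dagger[Q_{ij'},Q_{ij}^\dagger]a_j,\\
[Q_{ij'},Q_{ij}^\dagger]&=2\sum_{kl}W_{ij'kl}\overline W_{ijkl}-4\sum_{kll'}W_{ij'kl}\overline W_{ijkl'}\,a_{l'}^\dagger a_l .
\end{align}
Summing over $i$,
\begin{equation}\label{anti}
\sum_i\{C_i^\dagger,C_i\}=H[Z]-4H[Z']+2\sum_{jj'}Y_{j'j}\,a_{j'}^\dagger a_j,
\end{equation}
where
\begin{equation}
Z_{k'l'kl}=\sum_{ij}\overline W_{ijk'l'}W_{ijkl},\qquad
Z'_{j'l'jl}=\sum_{ik}W_{ij'kl}\overline W_{ijkl'},\qquad
Y_{j'j}=\sum_{ikl}W_{ij'kl}\overline W_{ijkl}.
\end{equation}
By \req{merge}, both $\|Z\|_*$ and $\|Z'\|_*$ are at most $\|W\|_*^2$. So is the operator norm of $Y$, by the division $(j|ikl)$. We use $C_i^\dagger C_i\le\{C_i^\dagger,C_i\}$ and apply \req{HW} to $Z$ and $Z'$, which yields
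\begin{equation}
\sum_i\|C_i\Psi\|^2\le(5c_D+2)\,N\|W\|_*^2 .
\end{equation}
Since $c_D$ is the smallest admissible constant, $c_D^2\le5c_D+2$, and so $c_D\le c$ for all $D$.

For infinitely many modes, project $W$ and $\Psi$ onto the first $D$ modes. This does not increase $\|W\|_*$, and the projections converge strongly as $D\to\infty$. This proves \req{lemma}.

\subsection{Reduction to one-particle integrals}

Take first a pure state $\Psi$ of $N$ particles. Define
\begin{equation}
K(\bp',\bp)=\hat g(\bp'-\bp)\,\tilde w(E_{\bp'}-E_{\bp}),\qquad b_{\bq}|\bp\rangle=K(\bp+\bq,\bp)\,|\bp+\bq\rangle ,
\end{equation}
and let $b^{(r)}_{\bq}$ act on particle $r$. Then $A_{\bx}=(2\pi)^{-3}\int d^3q\,e^{-i\bq\cdot\bx}\sum_rb_{\bq}^{(r)}$, and Plancherel's theorem in $\bx$ gives
\begin{equation}\label{split}
\Omega\,\mathcal S[w]=\sum_{r,s}\int\!\frac{d^3q}{(2\pi)^3}\,\langle b^{(r)}_{\bq}\Psi,b^{(s)}_{\bq}\Psi\rangle .
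\end{equation}
To control large momenta we introduce the weight
\begin{equation}
\mu(p)=\min(1,P^3/p^3),\qquad\langle\mu^{-2}\rangle\le1+\langle p^6\rangle/P^6=2 .
\end{equation}
With $h(\bp',\bp)=\mu(p)^{1/2}|K(\bp',\bp)|$, let $I$ be the largest of
\begin{equation}\label{Is}
I_0=\sup_{\bq}\int\!\frac{d^3p}{(2\pi)^3}h(\bp+\bq,\bp)^2,\qquad
I_1=\sup_{\bp}\int\!\frac{d^3p'}{(2\pi)^3}h(\bp',\bp)^2,\qquad
I_2=\sup_{\bp'}\int\!\frac{d^3p}{(2\pi)^3}h(\bp',\bp)^2 .
\end{equation}
The terms with $r=s$ in \req{split} add up to at most $NI_1\langle\mu^{-1}\rangle\le\sqrt2\,NI$. By the Cauchy--Schwarz inequality, this also shows that the momentum integrals in the other terms converge absolutely when $I$ is finite.

The terms with $r\ne s$ are expectation values of the two-particle kernel
\begin{equation}
\langle\bp_1\bp_2|W^0|\bp_3\bp_4\rangle=(2\pi)^{-3}\,\delta^3(\bp_1+\bp_2-\bp_3-\bp_4)\,\overline{K(\bp_3,\bp_1)}\,K(\bp_2,\bp_4).
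\end{equation}
Taking the adjoint and exchanging the two particles leaves this kernel unchanged, and interchanges the regions $p_1>p_4$ and $p_1<p_4$. The two regions therefore give complex conjugate contributions. Let $W$ be the kernel $W^0$ multiplied by $\mu(p_1)\theta(p_1-p_4)$. By \req{lemma}, the terms with $r\neq s$ add up to
\begin{equation}\label{pairs}
2N\,{\rm Re}\,\Big\langle\mu(p_1)^{-1}\Psi,\sum_{s=2}^NW_{1s}\Psi\Big\rangle\le2\sqrt2\,cN\|W\|_* .
\end{equation}

We next show that $\|W\|_*\le I$. For $p_1>p_4$ we have $\mu(p_1)\le\sqrt{\mu(p_1)\mu(p_4)}$. Each of the seven norms is thus at most the supremum of
\begin{equation}
\int d\sigma\;h(\bp_3,\bp_1)\,h(\bp_2,\bp_4)\,|\xi|\,|\eta|,\qquad
d\sigma=\frac{\delta^3(\bp_1+\bp_2-\bp_3-\bp_4)}{(2\pi)^3}\prod_{a=1}^4d^3p_a ,
\end{equation}
over functions $\xi$ and $\eta$ of the two groups of momenta with unit $L^2$ norm. Any three of the momenta can serve as integration variables, with unit Jacobian. When each group has two momenta, we apply the Cauchy--Schwarz inequality with the factors paired as follows:
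\begin{center}
\begin{tabular}{ccc}
\hline
first factor&\qquad second factor\qquad\qquad&bound\\ \hline
$\xi(\bp_1,\bp_3)\,h(\bp_2,\bp_4)$&$\eta(\bp_2,\bp_4)\,h(\bp_3,\bp_1)$&$I_0$\\
$\xi(\bp_1,\bp_2)\,h(\bp_3,\bp_1)$&$\eta(\bp_3,\bp_4)\,h(\bp_2,\bp_4)$&$I_1$\\
$\xi(\bp_1,\bp_4)\,h(\bp_3,\bp_1)$&$\eta(\bp_2,\bp_3)\,h(\bp_2,\bp_4)$&$\sqrt{I_1I_2}$\\ \hline
\end{tabular}
\end{center}
In the remaining four cases $\xi$ depends on a single momentum, and we pair both factors $h$ with it. We integrate the factor $h^2$ that does not contain this momentum at fixed transfer $\bq=\bp_3-\bp_1=\bp_2-\bp_4$, and then integrate over $\bq$. The result is at most $(2\pi)^3I_0\max(I_1,I_2)$, while $\int d\sigma|\eta|^2=(2\pi)^{-3}$. These four norms are therefore also at most $I$.

Adding the two kinds of terms, we have
\begin{equation}\label{reduced}
\mathcal S[w]\le\sqrt2\,(1+2c)\,nI .
\end{equation}
For a general state we fix $\mu$ using the overall value of $P$. Since $A_{\bx}$ conserves particle number, it suffices to consider mixtures of pure states of definite $N$. In each of these the estimates above give $(1+2c)IN\langle\mu^{-2}\rangle^{1/2}$. The Cauchy--Schwarz inequality over the mixture again gives \req{reduced}.

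\subsection{Evaluation of the integrals}

By \req{Lambda},
\begin{equation}
h(\bp',\bp)^2\le\Lambda^2\int d\nu\,|\tilde w(\nu)|^2\;\mu(p)\,|\bp'-\bp|^2\,\delta(E_{\bp'}-E_{\bp}-\nu).
\end{equation}
Fix $\nu$ and put $R^2=P^2+2m|\nu|$. We integrate the last three factors in each of the ways required by \req{Is}.

Integration over $\bp'$ gives $4\pi m\,\mu(p)\,p'(p^2+p'^2)$, where $p'^2=p^2+2m\nu$. Integration over $\bp$ gives $4\pi m\,\mu(p)\,p\,(p^2+p'^2)$. Both are at most
\begin{equation}
8\pi m\,\mu(p)\,(p^2+2m|\nu|)^{3/2}\le8\pi mR^3 .
\end{equation}

At fixed $\bq$, the delta function sets the component of $\bp$ along $\bq$ to a value $d$ with $(d+q)^2=d^2+2m\nu$. Hence $q\le2(d^2+2m|\nu|)^{1/2}$. The integral equals $mqJ(d)$, where $J(d)=2\pi\int_{|d|}^\infty\mu(p)\,p\,dp$. For $|d|\le P$ we have $J\le3\pi P^2$ and $q\le2R$. For $|d|>P$ we have $J=2\pi P^3/|d|$ and $q\le2R|d|/P$. In both cases $mqJ\le6\pi mR^3$.

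It follows that
\begin{equation}
I\le\frac{2m\Lambda^2}{\pi}\int\frac{d\nu}{2\pi}\,|\tilde w(\nu)|^2\,(P^2+2m|\nu|)^{3/2}.
\end{equation}
We insert this in \req{reduced}. Since $2\sqrt2\,(1+2c)/\pi=10.57\ldots<11$, we obtain the first inequality of \req{main}. For the second, average over $\nu$ with weight $|\tilde w|^2$. The root mean square of $\nu$ is $\omega_w$, so that of $P^2+2m|\nu|$ is at most $P^2+2m\omega_w$. By H\"older's inequality the mean of $(P^2+2m|\nu|)^{3/2}$ is then at most $(P^2+2m\omega_w)^{3/2}$. This completes the proof.

\section{Detection of a Correlated Neutrino Fluid}\label{sec:detect}

\subsection{Limit on resonant amplification}

For the filter of \req{gate}, the bound reads $\mathcal S[w_\tau]\le S_*(\omega_w)\,\tau/2$. Growth proportional to $\tau^2$ is thus impossible at long times, even if the state is chosen with knowledge of $\omega_0$ and $\tau$. If the averaged force is stationary, we may let $\tilde w$ range over all smooth functions of compact support in \req{main}. Its spectrum then has a density no larger than $S_*(|\omega|)$, and so contains no line.

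Next consider a permanently coupled resonator of frequency $\omega_0$ and damping rate $\gamma$. The displacement driven by the neutrinos is $\delta X(0)=\int_0^\infty ds\,\chi(s)F(-s)$, where $\ddot\chi+\gamma\dot\chi+\omega_0^2\chi=0$, $\chi(0)=0$ and $\dot\chi(0)=1/M$. This response function has
\begin{equation}
\int_0^\infty\chi^2ds=\frac1{2\gamma M^2\omega_0^2},\qquad\int_0^\infty\dot\chi^2ds=\frac1{2\gamma M^2},
\end{equation}
so $\omega_w=\omega_0$ exactly. Expressed as a number of quanta and averaged over position, the motion obeys
\begin{equation}\label{rate}
M\omega_0\langle\delta X^2\rangle\le\frac{\Gamma_*}{\gamma},\qquad
\Gamma_*=\frac{11\,\kappa^2M_d\,mn}{2\omega_0}\,(P^2+2m\omega_0)^{3/2},
\end{equation}
where we used \req{Lambda}. The heating rate is at most $\Gamma_*$, however small the damping.

For the distribution of \req{FD}, $\langle k^6\rangle=\int k^8f_0\,dk/\!\int k^2f_0\,dk<(5.31\,T_\nu)^6$, and therefore $P\le5.31\,T_\nu+mv$. At the reference values of \req{ref}, \req{rate} and \req{gasrate} become
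\begin{align}
\Gamma_*&\le1.1\times10^{-18}\,{\rm yr}^{-1}\;\frac{M_d}{10^3\,{\rm kg}}&&\text{(any correlations)},\label{num1}\\
\Gamma_{\rm gas}&\le1.1\times10^{-28}\,{\rm yr}^{-1}\;\frac{\rho_m^{\max}}{20\,{\rm g/cm^3}}&&\text{(standard CNB)}.\label{num2}
\end{align}
Several species, even if entangled with each other, are covered by applying \req{main} to the reduced state of each and using the triangle inequality. Six nonrelativistic species with $m\le0.1$\,eV raise \req{num1} by at most a factor of 36. Gravitational accretion enters only through $n$ and $P$. A hundredfold density together with a doubling of $P$ raises $\Gamma_*$ by at most a factor of 800.

\subsection{A state that attains the limit}

The bound $\Gamma_*$ grows with the detector mass, while \req{gasrate} does not. We now show that this difference is real, even among homogeneous states whose momentum distribution is exactly \req{FD}.

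Put $p_0=\sqrt{2m\omega_0}$ and choose $p_*>\max(p_0,2T_\nu)$. The detector is a uniform plate normal to $\hat{\mathbf z}$, of any area and of thickness at most $1/(4p_*)$, with $\bu=\hat{\mathbf z}$. For $|q|\le2p_*$ it has
\begin{equation}\label{plate}
|\hat g(q\hat{\mathbf z})|\ge4\sin(1/4)\,\Lambda|q|>0.989\,\Lambda|q| .
\end{equation}
We use the filter $w_\tau$ with $\tau>\pi/\omega_0$. We work in a periodic box and send its volume to infinity at fixed $\tau$.

Fill the range $p_0\le p_z\le p_*$, apart from a remainder of length $O(1/\tau)$, with adjacent intervals. Their centers $p_j$ and widths $\delta_j$ are fixed successively by
\begin{equation}
\delta_j=\frac{2\pi m}{q_j\tau},\qquad q_j=p_j+p_j',\qquad p_j'=\sqrt{p_j^2-p_0^2}.
\end{equation}
For each $\bp$ with $p\le p_*$ and $p_z$ in interval $j$, place one neutrino in the orbital
\begin{equation}\label{orbital}
\big(|\bp\rangle+|\bp-q_j\hat{\mathbf z}\rangle\big)/\sqrt2 .
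\end{equation}
The shifted intervals are centered at $-p_j'$. They do not overlap each other, since $p'_{j+1}-p'_j\ge p_{j+1}-p_j$. They lie below $p_0$, since $\delta_j/2<p_0$. The orbitals are therefore orthonormal and define a Slater determinant. The two components of an orbital differ in energy by
\begin{equation}
E_{\bp}-E_{\bp-q_j\hat{\mathbf z}}=\omega_0+\epsilon,\qquad\epsilon=q_j(p_z-p_j)/m,\qquad|\epsilon|\le\pi/\tau .
\end{equation}
This difference is positive. The occupation numbers $f_s$ of the state thus vanish for $p>p_*$, and they never exceed $1/2$.

The mean $\langle A_{\bx}\rangle$ is a sum of waves $e^{\pm iq_jz}$ with distinct $q_j$. The coefficient of $e^{iq_jz}$ is
\begin{equation}
\alpha_j=\frac12\,\hat g(-q_j\hat{\mathbf z})\int_j\frac{d^3p}{(2\pi)^3}\,\tilde w_\tau(-\omega_0-\epsilon),
\end{equation}
where the integral covers the momenta assigned to interval $j$. The transverse area is $\pi(p_*^2-p_j^2)+O(1/\tau)$. The longitudinal integral is
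\begin{equation}
\frac m{q_j}\int_{-\pi/\tau}^{\pi/\tau}d\epsilon\;\tilde w_\tau(-\omega_0-\epsilon)=\frac m{q_j}\int_{-\tau/2}^{\tau/2}\frac{\sin(2\pi t/\tau)}{t}\,dt=\frac{2m}{q_j}\,{\rm Si}(\pi),
\end{equation}
with the sine integral ${\rm Si}(\pi)=1.8519\ldots$. Using \req{plate},
\begin{equation}
|\alpha_j|\ge0.989\,\frac{{\rm Si}(\pi)}{8\pi^2}\,m\Lambda\,\big[p_*^2-p_j^2+O(1/\tau)\big].
\end{equation}
Since $\langle A^\dagger A\rangle\ge|\langle A\rangle|^2$, the position average is at least $\sum_j|\alpha_j|^2$. We insert $1=q_j\delta_j\tau/2\pi m\ge p_j\delta_j\tau/2\pi m$ in each term. This produces a Riemann sum for $\int_{p_0}^{p_*}p\,(p_*^2-p^2)^2dp=(p_*^2-p_0^2)^3/6$. For all sufficiently large $\tau$, independently of the area of the plate,
\begin{equation}
\sum_j|\alpha_j|^2\ge1.4\times10^{-5}\,m\Lambda^2(p_*^2-p_0^2)^3\,\tau .
\end{equation}

It remains to restore the relic momentum distribution. With probability $\lambda=2f_0(p_*+mv)<1/2$, take this determinant translated at random. Otherwise take an ideal gas with occupation numbers $(f-\lambda f_s)/(1-\lambda)$. These lie between zero and one, because $\lambda f_s\le f\le1/2$. The mixture is homogeneous and has momentum distribution exactly $f$. The ideal gas contributes a nonnegative signal, so
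\begin{equation}\label{lower}
\mathcal S[w_\tau]\ge2.8\times10^{-5}\,f_0(p_*+mv)\,(p_*^2-2m\omega_0)^3\,m\Lambda^2\,\tau .
\end{equation}

At fixed $\Upsilon$, $\beta$ and $m\omega_0/T_\nu^2$, both \req{main} and \req{lower} are constant multiples of $m\Lambda^2T_\nu^6\tau$ at long times. For the plate, $\Lambda^2/M$ is proportional to $M_d$. The linear growth with time and with detector mass is therefore optimal.

The constants are not optimized. At the reference values, with $p_*=7T_\nu$, the ratio of the lower to the upper bound is about $10^{-5}$. Even so, for a one tonne plate this state gives more than $10^4$ times the largest signal allowed in the standard CNB. It is tuned to $\omega_0$ and $\tau$, and we do not suggest that cosmological evolution produces it.

\section{Discussion}

{\bf Remarks on dark matter:} Ref.~\cite{BR} suggested using the same resonant method for correlated dark matter. Our proof used only Fermi statistics, free nonrelativistic motion and \req{Lambda}. The bound of \req{main} therefore applies unchanged to fermionic dark matter that couples weakly through a potential. It fails for bosons. A condensate in a single orbital of the form of \req{orbital} carries a permanent density wave and gives $\mathcal S\propto\tau^2$. Fermions at finite density must be spread over many momenta, whose contributions drift out of phase.

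{\bf Remarks on scope:} We have treated the spin-independent potential that preserves the neutrino mass state, which is the source of the coherent elastic drag. We have not treated a species that is still relativistic, transitions between mass states, or spin-polarized targets~\cite{ADG}. New forces strong enough to spoil free streaming during the measurement are also outside our assumptions. Neutrino capture experiments are unaffected by our results.

{\bf Conclusions:} We have answered the question left open in Ref.~\cite{BR} about the width and strength of a correlation peak in the relic neutrino force noise. In the standard background, Pauli correlations lower the noise at every frequency, and any peak has at least the width of \req{width}. A neutrino lattice with the relic momenta supplies the equivalent of less than one cycle of the frequency in \req{fshot}.

For arbitrary correlations the noise obeys \req{main}. Correlations can make a large detector respond coherently as a whole, as \req{lower} shows, but they cannot make the signal grow faster than linearly in time. At our reference values the heating rate is at most about $10^{-18}$ quanta per tonne per year from each species. A better model of the neutrino quantum fluid therefore cannot bring this form of resonant detection within reach.

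\end{document}
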